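# Routing Two-Layer Channels with Logarithmically Many Extra Tracks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every two-terminal channel routing problem of density $d$ can be routed on two layers in $d+O(\log d)$ tracks when wires may overlap vertically for one unit. The best previous bound was $d+O(\sqrt d)$, due to Berger, Brady, Brown, and Leighton (J. ACM 1995), who also proved that $d+\Omega(\log d)$ tracks may be needed. Our result closes this gap: the worst-case width is $d+\Theta(\log d)$. We also show that $d/2+O(\log d)$ tracks suffice on three layers with unrestricted overlap. Both routings can be computed in polynomial time.

## 1 Introduction

A *channel* is a horizontal strip of the square grid with terminals on its top and bottom sides. In the *channel routing problem*, prescribed pairs of terminals, called *nets*, must be joined by disjoint wires that run along grid lines on a few layers. The goal is to use as few rows, called *tracks*, as possible. The problem is a basic step in circuit layout and has been studied extensively since the early 1980s. Its natural benchmark is the *density* $d$, the largest number of nets that cross a vertical line. If wires may not run horizontally on top of each other, then $d$ tracks are necessary. In this paper, we determine how many more are needed on two layers when wires may run on top of each other vertically.

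**Related work.** The number of tracks depends strongly on how two wires may meet. In the *Manhattan model* they may only cross. There the number of tracks is not bounded by any function of $d$ [4], and Baker et al. [1] proved a bound of $d+O(f)$, where $f$ is a second parameter called the flux. In the *knock-knee model*, two wires may also bend at the same grid point. Rivest et al. [11] showed that $2d-1$ tracks then suffice on two layers, and Leighton [8] proved that this is tight. Preparata and Lipski [10] achieved $d$ tracks by using a third layer.

The factor of two also disappears in the *unit-vertical-overlap model*, which has only two layers but lets two wires share an isolated vertical grid edge. For this model, Gao and Hambrusch [5] obtained $d+O(d^{2/3})$ tracks. Berger, Brady, Brown, and Leighton [2] improved the bound to $d+O(\sqrt d)$. They also proved that $d+\Omega(\log d)$ tracks are required in the worst case, even if vertical overlaps of any length are allowed. To our knowledge, the gap between these two bounds has not been narrowed since.

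For $L$ layers with unrestricted overlap, the same authors gave an upper bound of $d/(L-1)+O(\sqrt{d/L}+1)$, whose leading term is optimal in the worst case. Other overlap rules were studied by Brady and Brown [3], and nets with more than two terminals by Gao and Kaufmann [6].

**Our contribution.** We prove that the lower bound of Berger et al. is tight up to the constant factor in the logarithmic term.

In Section 3, we reduce the problem to routing two *streams*. These are instances in which every column starts one wire on one side of the channel and ends one wire on the other side.

In Section 4, we route a stream with $O(\log d)$ empty tracks, which yields the bound $d+O(\log d)$. We divide the channel into $O(\log d)$ horizontal zones whose heights grow geometrically towards the middle. The wires are kept approximately sorted by the side and the column at which they end, with a tolerance proportional to the height of their zone. This tolerance lets each zone release its wires in the order in which they happen to lie. For that, a constant number of empty tracks per zone is enough.

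In Section 5, we improve the bound for three layers from $d/2+O(\sqrt d)$ to $d/2+O(\log d)$.

Several ingredients come from earlier work. Ordering the nets by where they end, handling columns in groups, and moving empty tracks by means of unit overlaps go back to [1,2,5]. Dummy nets and detours past a terminal are standard in knock-knee routing; see, e.g., [9]. Zones of geometrically growing size are familiar from the tape simulation of Hennie and Stearns [7]. Our main new tool is Lemma 3, which shows that the sorting error does not accumulate although every zone is full at all times.

Section 2 fixes the notation, and Section 6 lists open problems.

## 2 Preliminaries

A channel of *width* $w$ has columns indexed by the integers and rows $0,\dots,w+1$, numbered from top to bottom. Rows $1,\dots,w$ are the tracks. Each grid point has one node on each of two layers, which we call $H$ and $V$, and these two nodes are joined by a *via*. Nodes of one layer at adjacent grid points are joined by an edge, except that rows $0$ and $w+1$ have no horizontal edges. Both layers may be used in both directions.

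An *instance* is a finite set of disjoint *nets*. Each net is a pair of grid points, its *terminals*, in rows $0$ and $w+1$. A *gap* is the space between two consecutive columns, and a net *crosses* a gap if it has a terminal on either side. The *density* $d$ is the maximum number of nets that cross a gap. We assume $d\ge2$.

A *routing* joins the terminals of every net by a path, called a *wire*, such that the wires are node-disjoint. As usual, wires may use columns beyond the outermost terminals. A grid edge is an *overlap* if it is used on both layers. We say that a routing has *unit vertical overlap* if all overlaps are vertical and no two of them are consecutive in a column.

A *stream of capacity $c$* on columns $1,\dots,n$ labels every column as *down* or *up* and has a set of *items*, subject to the following rules.

- Exactly $c$ items come in from the left of column $1$.
- In every column, exactly one item *starts*, and exactly one item *ends*. The latter has either come in from the left, started earlier, or just started.
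- In a down column, the starting item enters at the top and the ending item leaves at the bottom. In an up column, it is the other way round.

Items that never end continue to the right of column $n$. A column is a *pass* if the same item starts and ends in it. Otherwise it is a *down-swap* or an *up-swap*, according to its label. We write $S_t$ for the set of items that are present after column $t$, for $0\le t\le n$. Thus $|S_t|=c$.

To *route a stream* is to give node-disjoint wires to its items within columns $1,\dots,n$, with unit vertical overlap. Wires may come in from the left and continue to the right on any track. The edges to rows $0$ and $w+1$ must be used on layer $V$ only.

Routings of streams can be *stacked*: in each column, we identify the edge at the bottom of one routing with the edge at the top of the next. The widths add up. Since the identified edges are not overlaps, the result again has unit vertical overlap.

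The next lemma is the two-layer wiring technique of Rivest et al. [11]. We use it for streams of constant capacity.

**Lemma 1.** *Every stream of capacity $c$ can be routed with $2c+1$ tracks.*

*Proof.* The items run on the even tracks, each on one of the two layers. A vertical wire crosses an even track on the layer not used by the item there, and it changes layers on the odd tracks. In a swap, the starting item takes over the track of the ending item, but on the other layer. The two wires then bend at the same grid point without sharing a node or a grid edge. ∎

## 3 From nets to streams

**Lemma 2.** *Let $c=\lceil d/2\rceil$. If every stream of capacity $c$ can be routed with $w$ tracks, then every instance of density $d$ has a routing of width $2w$ with unit vertical overlap. This routing uses at most $c$ columns beyond the terminals.*

*Proof.* Suppose that the terminals lie in columns $1,\dots,n$. The number of unused positions in rows $0$ and $w+1$ of these columns is even. We list them from left to right and join the first two by a dummy net, then the next two, and so on. Each gap is crossed by at most one dummy net. Every column now has two terminals, so each gap is crossed by an even number of nets. This number is therefore at most $2c$. Finally, we append $c$ columns, in each of which two dummy nets begin that never finish.

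We define an *upper* and a *lower* stream of capacity $c$, column by column. When they are stacked, the items that meet at the middle line are joined, so that the items form *chains*. Suppose that $2m$ nets cross the gap after the current column. We maintain the following invariants, where chains are followed only through the columns defined so far.

- **(R1)** Each stream has $m$ *active* items. The active items correspond bijectively to the crossing nets, and the chain of an active item leads to the left terminal of its net.
- **(R2)** The other $c-m$ items of each stream are *parked*. They form pairs with one item from each stream. Either the chains of a pair lead to the two terminals of one net, or neither of them leads to a terminal.
- **(R3)** If both terminals of a net lie in the columns defined so far, then they are joined by a chain or belong to a parked pair.

Initially, all items are parked and paired arbitrarily. For the next column, we distinguish four cases.

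**Case 1.** The two terminals form one net. Both streams make a pass.

**Case 2.** One net begins and another one finishes. The stream that contains the active item of the finishing net makes a swap that ends this item. It is a down-swap if that net finishes at the bottom, and an up-swap otherwise. The item that starts in the swap becomes active for the new net. The other stream makes a pass.

**Case 3.** Two nets begin. Then $m<c$, so there is a parked pair. The upper stream makes a down-swap and the lower stream makes an up-swap, each ending its item of the pair. These two items are thereby joined at the middle line. The two starting items become active.

**Case 4.** Two nets finish. Let $\tau$ and $\beta$ be the active items of the nets that finish at the top and at the bottom, respectively.

**Case 4.1.** Item $\tau$ is upper and $\beta$ is lower. The upper stream ends $\tau$ by an up-swap, and the lower stream ends $\beta$ by a down-swap. The two starting items are joined to each other at the middle line, and we park them as a pair.

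**Case 4.2.** Item $\tau$ is lower and $\beta$ is upper. The upper stream makes a pass, and the lower stream ends $\tau$ by an up-swap. This starts an item $\beta'$ at the bottom terminal, and we park the pair $(\beta,\beta')$.

**Case 4.3.** Both items are upper. Then $m\ge2$, so the lower stream has an active item $y$. Both streams make an up-swap. The lower stream ends $y$ and starts an item $\beta'$ at the bottom terminal. The upper stream ends $\tau$ and starts an item that continues the chain of $y$ and becomes active in its place. We park the pair $(\beta,\beta')$.

**Case 4.4.** Both items are lower. This is the mirror image of Case 4.3.

Each case preserves (R1)–(R3). After the $c$ appended columns we have $m=c$, so no item is parked. By (R3), every original net is then joined by a chain. We stack routings of the two streams and delete all other chains. ∎

## 4 Two-layer routings

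In this section, we route a stream of capacity $c$ with $c+O(\log c)$ tracks. We first decide which items lie above certain horizontal lines, and then we lay out the wires between these lines.

**Ranks.** We define a linear order $\prec$ on all items. First come the items that end at the top, ordered from the earliest end to the latest. Next come the items that never end, in any order. Last come the items that end at the bottom, ordered from the latest end to the earliest. Words such as *first*, *last*, and *predecessor* refer to $\prec$.

For any item $i$, whether or not it lies in $S_t$, its *rank* at time $t$ is
$$\rho_t(i)=|\{j\in S_t : j\prec i\}|.$$
One column adds one item and removes one item, so $|\rho_{t+1}(i)-\rho_t(i)|\le 1$.

**Planning one level.** Let $b$ and $B$ be positive integers such that $B$ divides $n$ and $2B\le b\le c-2B$. A *level* with parameters $(b,B)$ is a horizontal line that has $b$ items above it. We cut the columns into *batches* of $B$ consecutive columns. For every multiple $t$ of $B$, we choose the set $A_t\subseteq S_t$ of items above the level, and we write $\bar A_t=S_t\setminus A_t$. These sets will satisfy the following invariants.

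- **(L1)** $|A_t|=b$.
- **(L2)** The first $b-B$ items of $S_t$ are in $A_t$, and the last $c-b-B$ items of $S_t$ are in $\bar A_t$.

Let $A_0$ consist of the first $b$ items of $S_0$. Now consider the batch of columns $t+1,\dots,t+B$, and suppose that it has $p$ down columns and $q$ up columns. Let $N^\downarrow$ and $N^\uparrow$ be the sets of items that start in its down and up columns, respectively. Let $E^\downarrow$ and $E^\uparrow$ be the sets of items that end in these columns. The items that will cross the level downwards and upwards are
$$D=\text{the last $p$ items of }A_t\cup N^\downarrow,\qquad U=\text{the first $q$ items of }\bar A_t\cup N^\uparrow .$$
Accordingly, we put
$$A_{t+B}=\Big(\big((A_t\cup N^\downarrow)\setminus D\big)\cup U\Big)\setminus E^\uparrow .$$

**Lemma 3.** *If $A_t$ satisfies (L1) and (L2), then the following statements hold.*

*(a) We have*
$$E^\uparrow\subseteq (A_t\setminus D)\cup(N^\downarrow\setminus D)\cup(N^\uparrow\cap U),\qquad E^\downarrow\subseteq (\bar A_t\setminus U)\cup(N^\uparrow\setminus U)\cup(N^\downarrow\cap D).$$

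*(b) The set $A_{t+B}$ is a subset of $S_{t+B}$ and satisfies (L1) and (L2).*

*(c) For $t\le t'\le t+B$, every item of $A_t\cup(N^\downarrow\setminus D)\cup U$ has rank at most $b+2B$ at time $t'$. Every item of $\bar A_t\cup(N^\uparrow\setminus U)\cup D$ has rank at least $b-2B$ at time $t'$.*

*Proof.* Reflecting the channel in a horizontal line reverses $\prec$ and exchanges $b$ with $c-b$. It therefore suffices to prove one statement of each mirror-symmetric pair. Let $W=S_t\cup N^\downarrow\cup N^\uparrow$. By the definition of $\prec$, the set $E^\uparrow$ consists of the first $q$ items of $W$, and $E^\downarrow$ consists of the last $p$ items of $W$.

(a) The set $E^\uparrow\cap S_t$ is an initial segment of $S_t$ with at most $q\le B\le b-B$ items. By (L2), it lies in $A_t$. Since $|A_t\cup N^\downarrow|=b+p$, every item of $D$ has at least $b>q$ predecessors in $W$. Hence $D\cap E^\uparrow=\emptyset$. Finally, every item of $E^\uparrow\cap N^\uparrow$ is among the first $q$ items of $\bar A_t\cup N^\uparrow$, so it lies in $U$.

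(b) The set $((A_t\cup N^\downarrow)\setminus D)\cup U$ has $b+q$ items. By (a), it contains $E^\uparrow$ and is disjoint from $E^\downarrow$. This gives $A_{t+B}\subseteq S_{t+B}$ and (L1).

For (L2), let $z\in S_{t+B}\setminus A_{t+B}$. We must show that $\rho_{t+B}(z)\ge b-B$. No item of $E^\downarrow$ precedes $z$, so at most $q$ predecessors of $z$ in $W$ end during the batch. It is thus enough to find $b-B+q$ predecessors of $z$ in $W$.

If $z\in D$, then $z$ has at least $b\ge b-B+q$ predecessors in $W$. Otherwise $z\in(\bar A_t\cup N^\uparrow)\setminus U$, and all $q$ items of $U$ precede $z$. We claim that the first $b-B$ items of $S_t$ precede $z$ as well. These items lie in $A_t$, so none of them is in $U$, and the claim completes the count.

If $z\in\bar A_t$, the claim follows from (L2). If $z\in N^\uparrow$, then $U$ contains at most $q-1$ items of $N^\uparrow$, because $|N^\uparrow|=q$ and $z\notin U$. So $U$ contains an item $y\in\bar A_t$. We have $y\prec z$, and the claim follows from (L2) applied to $y$.

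(c) Ranks change by at most one per column, so it suffices to prove $\rho_t(i)\le b+B$ for $i\in A_t\cup(N^\downarrow\setminus D)\cup U$. For $i\in A_t$, this follows from (L2). If $i\in N^\downarrow\setminus D$, then $D$ contains at most $p-1$ items of $N^\downarrow$, and hence an item $y\in A_t$. As $i\prec y$, we get $\rho_t(i)\le\rho_t(y)\le b+B$. If $i\in U$, then $i$ has at least $c-b$ successors in $\bar A_t\cup N^\uparrow$. At least $c-b-B$ of them are in $S_t$, so again $\rho_t(i)\le b+B$. ∎

**Executing one level.** We call the items of $D\cap A_t$ the *down-movers* of the batch, and the items of $U\cap\bar A_t$ its *up-movers*. By Lemma 3(a), no mover ends during the batch.

In every column, exactly one item crosses the level. Consider a down column. If its starting item is in $D$, then this item crosses at once. Otherwise it stays above the level, and one of the remaining down-movers crosses instead. The number of columns of the second kind is $p-|D\cap N^\downarrow|=|D\cap A_t|$, so the down-movers are used up exactly. Up columns are treated symmetrically. Note that *the movers may cross in any order*.

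We record the side of each item at time $0$, and in every column after the crossing but before the ending item is removed. By Lemma 3, the following properties hold for any order of the movers.

- **(E1)** An item that ends at the top is above the level when it ends, and an item that ends at the bottom is below it. Consequently, exactly $b$ items of $S_t$ are above the level for every $t$.
- **(E2)** An item that is above the level at time $t$ has rank at most $b+2B$ at that time. An item that is below it has rank at least $b-2B$.
- **(E3)** A mover has rank between $b-2B$ and $b+2B$ at the beginning of its batch and throughout the batch.

**Zones.** Assume that $c\ge384$, and let $h\ge7$ be the largest integer with $2^h\le c/3$. We append passes to the stream until $2^{h-3}$ divides $n$. For each $i=7,\dots,h$, we use two levels, with parameters
$$(2^i,\,2^{i-3})\qquad\text{and}\qquad(c-2^i,\,2^{i-3}).$$
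We number all levels from top to bottom and denote their parameters by $(b_1,B_1),\dots,(b_k,B_k)$, where $k=2(h-6)$. Each level is planned independently of the others.

For $1\le j<k$, put $z_j=b_{j+1}-b_j$ and $P_j=\min\{B_j,B_{j+1}\}$. Then
$$z_j>2B_j+2B_{j+1},\qquad z_j\le 32P_j,\qquad P_j\ge16. \tag{1}$$
Indeed, for the middle pair of levels, both batch lengths are $2^{h-3}$, and $z_j=c-2^{h+1}$ lies in $[2^h,2^{h+2})$. For every other pair, $z_j=2^i$ for some $i\ge 7$, and the batch lengths are $2^{i-3}$ and $2^{i-2}$.

*Zone $j$* is the region between levels $j$ and $j+1$. The two *outer* zones are zone $0$, above level $1$, and zone $k$, below level $k$. The other zones are *inner*. We put $z_0=z_k=128$.

**Lemma 4.** *Execute all levels simultaneously, with arbitrary orders of their movers. Then every item lies in a well-defined zone at all times, and the visits of items to zone $j$ form a stream of capacity $z_j$. A down-mover of level $j$ stays in zone $j-1$ from the beginning of its batch until it crosses, and an up-mover of level $j$ stays in zone $j$ until it crosses. Stacking routings of the $k+1$ zone streams gives a routing of the original stream.*

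*Proof.* By (E2) and (1), no item is both above level $j$ and below level $j+1$. So zones are well defined, and by (E1), zone $j$ holds $z_j$ items between any two columns. By (E2), (E3), and (1), a mover of level $j$ is below all earlier levels and above all later levels throughout its batch. This proves the statement about movers.

Consider a down column whose starting item arrives in zone $r$. This item passes through zones $0,\dots,r-1$. For every $j>r$, a down-mover of level $j$ goes from zone $j-1$ to zone $j$. By (E1), the ending item leaves from zone $k$. Thus every zone receives exactly one item from above and releases exactly one item below. Up columns are symmetric. Hence each zone sees a stream, and stacking joins the successive visits of each item. ∎

**Blocks.** It remains to route the inner zones with few empty tracks. Here we use the freedom to choose the order of the movers.

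A *block of size $g$* is a strip that holds $g$ items. Its columns are divided into *phases*. At the beginning of a phase, some of the items in the block are *marked down*, and some others are *marked up*. In each column, the block is asked for a pass, a down-swap, or an up-swap. A down-swap must end an item marked down, and an up-swap must end an item marked up, but the block may choose which one. The numbers of down-swaps and up-swaps in a phase equal the numbers of items with the respective marks.

**Lemma 5.** *If every phase has at least $2g+6$ columns, then a block of size $g$ can be routed with $g+4$ tracks. The routing has no horizontal edge on layer $V$.*

*Proof.* The items run on layer $H$, on distinct tracks. The four empty tracks are called *holes*. They are labeled as the *down-hole*, the *up-hole*, and two *spare* holes. We maintain two invariants.

- **(B1)** At the beginning of a phase, the down-hole is the top track and the up-hole is the bottom track.
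- **(B2)** The down-hole lies above all remaining items marked down. The up-hole lies below all remaining items marked up.

We choose the initial tracks so that (B1) holds. At the beginning of a phase, (B2) follows from (B1).

*Passes and swaps.* A pass is a vertical wire on layer $V$. In a down-swap, we end the topmost remaining item marked down. The starting item comes down on layer $V$ to the down-hole, changes to layer $H$, and turns right. The ending item changes to layer $V$ on its own track and goes down to the bottom of the block. By (B2), the two vertical pieces are disjoint. The vacated track becomes the new down-hole, which preserves (B2). An up-swap is the mirror image and ends the bottommost remaining item marked up.

*Returning the spare holes.* During each phase, we first move one spare hole to the top track and then the other one to the bottom track. We move by one track per column, at the same time as the pass or swap of that column. Let $r$ be the hole that is being moved, and let $s$ be the adjacent track to which it should go. We distinguish three cases according to the content of $s$ before the column.

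**Case 1.** Track $s$ is a hole. We exchange the labels of the two holes and then perform the pass or swap.

**Case 2.** Track $s$ carries the item that ends in this column. We perform the swap, which turns $s$ into a hole, and then we exchange the labels of the two holes.

**Case 3.** Track $s$ carries any other item. This item takes one vertical step on layer $H$ to the track of $r$ and continues to the right, so that $s$ becomes the spare hole. The vias of the swap, if there is one, lie on two other tracks. Hence the step shares no node with the pass or swap. It overlaps a wire on layer $V$ in at most one vertical edge.

Exchanging the labels of adjacent holes does not change their order relative to the items. A step as in Case 3 changes this order only for $r$. So (B2) is preserved in all cases.

Each spare hole arrives after at most $g+3$ columns. The first one is not disturbed while the second one moves, because the second one moves downwards and swaps never fill a spare hole. At the end of the phase, the two spare holes become the new down-hole and up-hole, and the other two holes become spare. This restores (B1).

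Each column of the block contains at most one overlap, and this overlap is a vertical edge between two tracks of the block. ∎

We can now put the pieces together.

**Lemma 6.** *Every stream of capacity $c$ can be routed with $c+O(\log (c+1))$ tracks.*

*Proof.* If $c<384$, we apply Lemma 1. Otherwise, we plan the levels as above.

Consider an inner zone $j$. We distribute its $z_j$ items among blocks of size at most $P_j/4$, stacked on top of each other. By (1), at most $128$ blocks are needed. We use phases of $P_j$ columns. These are long enough for Lemma 5, since $P_j\ge16$ implies $P_j\ge P_j/2+6$. All batch lengths are powers of two, so each phase lies within one batch of level $j$ and within one batch of level $j+1$.

Zone $j$ makes a down-swap exactly in the down columns whose starting item does not cross level $j+1$. These columns are determined by the plan of that level and do not depend on the order of any movers. At the beginning of a phase, we mark down as many of the remaining down-movers of level $j+1$ as the phase has such columns. Symmetrically, we mark up the required number of remaining up-movers of level $j$. By Lemma 4, all these items are in zone $j$. By (E3) and (1), no item receives both marks.

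When the zone has to make a down-swap, we ask any block that still contains an item marked down to perform it, and all other blocks make a pass. Up-swaps are handled in the same way. A block that releases an item also receives one, so its size never changes.

We carry this out for all inner zones simultaneously, from left to right. The choices made by the blocks, together with arbitrary choices for the movers that leave the two outer zones, fix the order of the movers at every level. Lemma 4 applies to any such order. We route the resulting streams of the two outer zones by Lemma 1 and stack all zones.

Each inner zone uses at most $4\cdot128$ tracks more than its capacity, and each outer zone uses $129$ more. The capacities add up to $c$, and there are $O(\log c)$ zones. ∎

Lemmas 2 and 6 give a routing of width $2\lceil d/2\rceil+O(\log d)$. All steps consist of sorting and left-to-right scans, so they take time polynomial in the number of columns.

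**Theorem 1.** *Every two-terminal instance of density $d$ has a two-layer routing with unit vertical overlap that uses $d+O(\log d)$ tracks and at most $\lceil d/2\rceil$ columns beyond the terminals. Such a routing can be computed in polynomial time.*

Berger et al. [2] proved that two-terminal instances of density $d$ require $d+\Omega(\log d)$ tracks on two layers in the worst case, even when vertical overlaps of any length are allowed. Together with Theorem 1, this settles both overlap models.

**Corollary 1.** *On two layers, the worst-case number of tracks for two-terminal instances of density $d$ is $d+\Theta(\log d)$. This holds for unit vertical overlap and for arbitrary vertical overlap.*

## 5 Three-layer routings

We now consider three layers $H$, $V$, and $H'$, in this order, with vias between consecutive layers. Wires must be node-disjoint, but overlaps are not restricted.

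**Theorem 2.** *Every two-terminal instance of density $d$ can be routed on three layers with $d/2+O(\log d)$ tracks. Such a routing can be computed in polynomial time.*

*Proof.* The proof of Lemma 2 only stacks two routed streams, so it applies to three layers as well. It therefore suffices to route a stream of capacity $c$ with $c/2+O(\log (c+1))$ tracks. We may assume that $c=2c'$ is even, by adding an item that is present throughout. By Lemma 1, we may also assume that $c'\ge384$.

We split the items into two classes. Each class receives $c'$ of the items that come in from the left. In a swap, the starting item joins the class of the ending item. The item of a pass joins the first class. A column is *owned* by the class of its starting item. Each class becomes a stream of capacity $c'$ if we give it a dummy pass in every column that it does not own.

We apply the construction of Lemma 6 to both classes. As their capacities agree, so do the heights of their zones and blocks. We superimpose the two routings of the inner zones on the same tracks. The first class uses layers $H$ and $V$, the second class uses layers $H'$ and $V$, and the dummy passes are deleted. By Lemma 5, neither class has a horizontal edge on layer $V$. In each column, layer $V$ is thus used only by the class that owns the column, so the wires are node-disjoint.

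The two top zones together form a stream of capacity $256$, in which each column performs the pass or swap of its owner. The same holds for the two bottom zones. We route these two streams on layers $H$ and $V$ by Lemma 1 and stack them above and below the inner zones. The total width is $c'+O(\log c)$. ∎

## 6 Open problems

Our results leave several natural questions. (1) Do $d/(L-1)+O(\log d)$ tracks suffice on $L$ layers for every fixed $L\ge4$? The proof of Theorem 2 needs every layer with horizontal wires to be adjacent to layer $V$. (2) Is the logarithmic term also necessary on three layers? (3) What is the best constant in front of $\log d$ in Corollary 1, and does it depend on the permitted length of the overlaps?
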